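# Sharp bounds for general position sets in random subsets of $\mathbb F_q^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha(\mathbb F_q^d,p)$ be the largest size of a general position set in a $p$-random subset of $\mathbb F_q^d$. In the middle range of $p$ it was known up to polylogarithmic factors. For every $d\ge2$ we determine it up to a constant factor for all $p$ outside a window $p=q^{-1+1/d\pm o(1)}$. On a polynomially wide part of the middle range we also find the leading constant. For example, $\alpha(\mathbb F_q^2,p)\sim\sqrt{6q\log(pq^{3/2})}$ for $q^{-3/2}\ll p\le q^{-7/6}$. The proof uses entropy in place of hypergraph containers.

## 1. Introduction

Fix $d\ge 2$ and let $q\to\infty$ through prime powers. Logarithms are natural, and constants may depend on $d$. A subset of $\mathbb F_q^d$ is in *general position* if no $d+1$ of its points lie in a hyperplane. Let $S_p$ contain each point of $\mathbb F_q^d$ independently with probability $p$. Let $\alpha=\alpha(\mathbb F_q^d,p)$ be the largest size of a general position subset of $S_p$. Put
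$$\lambda=pq^{d-1/d},\qquad\text{so that}\qquad \mathbb E|S_p|=\lambda q^{1/d}.$$

### Previous results

The problem was first studied by Roche-Newton and Warren [14] and by Bhowmick and Roche-Newton [3]. Chen, Liu, Nie and Zeng [4] determined $\alpha$ up to polylogarithmic factors for $d=2$, and for some ranges of $p$ when $d\ge3$.

Balogh and Luo [1] formulated a balanced supersaturation conjecture and proved it for $d=3$. They showed that it implies that, asymptotically almost surely (a.a.s.),
$$
\alpha=\begin{cases}
\Theta(pq^d)&\text{if } pq^d\to\infty\text{ and }\lambda\to0,\\
\Theta(pq)&\text{if } p\ge Cq^{-1+1/d}\log^2q,\\
O(q^{1/d}\log^2 q)&\text{in between.}
\end{cases}
$$
Chen, Nie, Yu and Zhang [5] have announced a proof of that conjecture for all $d$. The deletion method gives $\alpha=\Omega(q^{1/d})$ for $\lambda\ge1$. Together these results determine $\alpha$ in every dimension, up to a polylogarithmic gap throughout the middle range $1\le\lambda\le q^{d-1}$.

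More is known for $d=2$. Nenadov [12] showed that there are at most $\binom{(1+o(1))q}{m}$ general position sets of size $m\gg q^{1/2}\log^{3/2}q$. Lim, Nie and Zeng [10] showed that $\alpha=(1+o(1))pq$ for $p\ge q^{-1/2}\log^3q$.

### New results

**Theorem 1 (leading constant).** If $\lambda\to\infty$ and $\lambda\le q^{(d-1)/(d+1)}$, then a.a.s.
$$\alpha=(1+o(1))\big((d+1)!\,q\log\lambda\big)^{1/d}.$$

**Theorem 2 (order of magnitude).** Suppose $pq^d\to\infty$, and put
$$g=\big(q\log(1+\lambda^d)\big)^{1/d}+pq .$$
Then a.a.s. $\alpha=\Omega(g)$, and a.a.s. the following hold.

- (a) $\alpha=O_\delta(g)$ if $p\le q^{-1+1/d-\delta}$ for a fixed $\delta>0$.
- (b) $\alpha=O(g)$ if $p\ge q^{-1+1/d}(\log q)^{1+1/d}$.
- (c) $\alpha=O(g\log q/\log\log q)$ for every $p$.

Both theorems rest on a counting result. An *arc* is a set in which any $d+1$ or fewer points are affinely independent. For sets of more than $d$ points this is the same as general position. Let $a_m$ be the number of *ordered* arcs of $m$ distinct points, with $a_0=1$. Throughout, write
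$$V=\mathbb F_q^d,\qquad N=q^d,\qquad \ell=\log q,\qquad u_m=\frac1q\binom md .$$

**Theorem 3 (counting).**

- (a) For every $\varepsilon\in(0,1)$ there is $C$ such that, for large $q$ and all $m\ge0$,
$$a_{m+1}\le a_m\cdot\max\big\{Cq,\ Ne^{\varepsilon-(1-\varepsilon)u_m}\big\}.$$
- (b) If $\delta>0$ is fixed and $\delta\le u_m\le(d-1-\delta)\ell$, then
$$a_m=N^m\exp\Big(-\frac{1+o(1)}q\binom m{d+1}\Big).$$
- (c) For $m\ge q^{1/d}\ell^{1+1/d}$ there are at most $\binom{O(q)}m$ general position sets of size $m$.

To my knowledge, Theorem 1 and Theorem 3(a),(b) are new for every $d\ge2$, and Theorems 2 and 3(c) are new for every $d\ge3$. For $d=2$, Nenadov's argument already gives Theorem 3(c), and it can be used to obtain the upper bounds of Theorem 2 when $\lambda\ge q^{\Omega(1)}$.

We do not determine the exact order of $\alpha$ in the window between (a) and (b) of Theorem 2. Nor do we determine the leading constant on the rest of the middle range.

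### Method and credit

We reveal a uniformly random arc point by point. We show that step $i$ typically lowers the entropy of the next point by at least $(1-o(1))\binom i{d-1}/q$. A random greedy process shows that this rate is sharp. A planting argument then finds the arcs inside $S_p$.

Several ingredients adapt known ideas:

- Letting the revealed points define forbidden pairs follows Kohayakawa, Lee, Rödl and Samotij [8] and Nenadov [12].
- That conditioning makes a few further variables nearly i.i.d. is the pinning principle; see [13] and [9].
- Our circuits are the critical coplanar tuples of [4]. Our weights on them are a fractional form of a sparsification in [1].
- Section 4 is a semi-random construction in the tradition of [7] and [2].
- The planting step follows the proof of the spread lemma in [11]; see also [6].

The proofs use only standard facts about probability and entropy.

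**Notation.** A tuple of points is *independent* if it is affinely independent, which in particular excludes repeated entries. Juxtaposition denotes concatenation. We write $\langle A\rangle$ for the affine span of $A$, with $\langle\emptyset\rangle=\emptyset$. For $x\notin\langle A\rangle$ put
$$[x]_A=\langle Ax\rangle\setminus\langle A\rangle .$$
These sets, the *$A$-classes*, partition $V\setminus\langle A\rangle$. If $A$ is an independent $(d-1)$-tuple, there are $q+1$ of them. We write $\mathsf H$ for entropy, $\mathsf D$ for relative entropy, and $\nu^k$ for a product measure.

## 2. Supersaturation with the sharp constant

A *circuit* is a $(d+1)$-tuple that lies in a hyperplane and any $d$ of whose entries are independent. Given $K\ge2$ and a probability measure $\nu$ on $V$, define
$$w_\nu(Z)=\min\Big\{1,\frac{K}{q\,\nu(\langle Z\rangle)}\Big\}$$
for circuits $Z$, with $K/0=\infty$. Put $w_\nu(Z)=0$ for all other $(d+1)$-tuples. The function $w_\nu$ is symmetric. Any $d$ points of a circuit span its hyperplane, so
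$$\sum_y\nu(y)\,w_\nu(Jy)\le K/q\qquad\text{for every $d$-tuple }J.\tag{1}$$

**Lemma 4.** For every $\varepsilon>0$ there is $K\ge2$ with the following property. Suppose that $q\ge K$, that $\|\nu\|_2^2=\sum_x\nu(x)^2\le 1/(Kq)$, and that $d$ i.i.d. samples from $\nu$ are dependent with probability at most $1/K$. Then
$$\int w_\nu\,d\nu^{d+1}\ge(1-\varepsilon)/q .$$

*Proof.* Suppose that every integer $K\ge2$ has a counterexample $(q,\nu)$. Limits in this proof are taken as $K\to\infty$. Write
$$\beta(A)=\nu(\langle A\rangle),\qquad \Delta(x|A)=\nu([x]_A)=\beta(Ax)-\beta(A).$$
Let $J=(x_1,\dots,x_d)$ consist of i.i.d. samples from $\nu$, and put $f(J)=q\sum_y\nu(y)w_\nu(Jy)$. We are assuming that $\mathbb Ef(J)<1-\varepsilon$.

If $J$ is independent, then $Jy$ is a circuit exactly when $y$ lies in $\langle J\rangle$ but in no $\langle J-a\rangle$ with $a\in J$. Hence
$$f(J)\ge\Big(1-\sum_{a\in J}\frac{\beta(J-a)}{\beta(J)}\Big)\min\{q\beta(J),K\}.\tag{2}$$

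**Case 1: $q\beta(x_1\dots x_{d-1})\to0$ in probability.** For independent $J$, (2) and $f\ge0$ give
$$f(J)\ge\min\{q\beta(J),2\}-\min\Big\{2,\ q\sum_{a\in J}\beta(J-a)\Big\}.$$
The last term has expectation $o(1)$. We have $\min\{t,2\}\ge2-1/t$ for $t>0$, and $\beta(J)\ge\Delta(x_d|x_1\dots x_{d-1})$. Summing over the $q+1$ classes gives
$$\mathbb E\,\frac{\mathbf 1[J\text{ independent}]}{\Delta(x_d|x_1\dots x_{d-1})}\le q+1 .$$
Thus $\mathbb Ef(J)\ge2-(q+1)/q-o(1)=1-o(1)$, a contradiction.

**Case 2: otherwise.** We first prove an inequality. For every independent tuple $Syz$,
$$\sum_{\substack{x\notin\langle Syz\rangle\\ \nu(x)>0}}\nu(x)\,\frac{\Delta(x|Sy)\,\Delta(x|Sz)}{\Delta(x|S)\,\Delta(x|Syz)}\le1.\tag{3}$$
Indeed, each $Syz$-class $Y$ is partitioned into $Sy$-classes $P$, and also into $Sz$-classes $Q$. Each nonempty $P\cap Q$ is a single $S$-class, because $\langle Syx\rangle\cap\langle Szx\rangle=\langle Sx\rangle$ when $Syzx$ is independent. So a class $Y$ of positive measure contributes at most $\sum_{P,Q}\nu(P)\nu(Q)/\nu(Y)=\nu(Y)$. This proves (3).

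Call an independent tuple $A$ *$B$-strong* if $\beta(A)\ge B\beta(A-a)$ for all $a\in A$.

Let $j$ be least such that $q\beta(x_1\dots x_j)$ does not tend to $0$ in probability. Then $2\le j\le d-1$, since $\mathbb E\,q\beta(x_1)=q\|\nu\|_2^2\to0$. After passing to a subsequence, the minimality of $j$ gives the following statement for $k=j$.

> $(*_k)$ There are $\eta>0$ and $B\to\infty$ such that, with probability bounded away from $0$, the tuple $x_1\dots x_k$ is $B$-strong and $q\beta(x_1\dots x_k)\ge\eta$.

We show that $(*_k)$ implies $(*_{k+1})$ for $2\le k<d$. Write $x_1\dots x_{k+1}=Abc$, where $A$ is nonempty. With probability bounded away from $0$, all of the following hold:

- Both $Ab$ and $Ac$ have the property in $(*_k)$. This uses Cauchy–Schwarz.
- The tuple $Abc$ is independent.
- For every way of splitting $Abc$ into a tuple $S$ and three points $x,y,z$,
$$\Delta(x|Sy)\,\Delta(x|Sz)\le\sqrt B\,\Delta(x|S)\,\Delta(x|Syz).\tag{4}$$

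The last two conditions fail with probability $o(1)$, by hypothesis and by (3) with Markov's inequality. We claim that on this event $Abc$ is $(\sqrt B/4)$-strong.

First apply (4) with $x\in A$, $S=A-x$ and $(y,z)=(b,c)$. Since $\Delta(x|Sb)\ge\beta(Ab)/2$ and $\Delta(x|Sc)\ge\beta(Ac)/2$, we get
$$\beta(Abc)\ge\frac{\beta(Ab)\beta(Ac)}{4\sqrt B\,\beta(A)}\ge\frac{\sqrt B}4\max\{\beta(Ab),\beta(Ac)\}.$$

Next let $a\in A$ and $S=A-a$, and apply (4) with $(x,y,z)=(b,a,c)$. Since $\Delta(b|A)\ge\beta(Ab)/2$ and $\Delta(b|S)\le\beta(Ab)/B$, we get $\Delta(b|Sc)\le2\beta(Abc)/\sqrt B$. Also $\beta(Sc)\le\beta(Ac)/B$. Hence
$$\beta(Sbc)=\Delta(b|Sc)+\beta(Sc)\le3\beta(Abc)/\sqrt B .$$

This proves the claim. It also shows that $q\beta(Abc)\ge\eta\sqrt B/4\to\infty$, so $(*_{k+1})$ holds.

Since $j<d$, this step is performed at least once on the way to $k=d$. So there is $B'\to\infty$ such that, with probability bounded away from $0$, the tuple $J$ is $B'$-strong and $q\beta(J)\ge B'$. Now (2) gives $\mathbb Ef(J)\to\infty$, a contradiction. ∎

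## 3. The entropy decrement

**Proposition 5.** For every $\varepsilon\in(0,1)$ there is $C$ such that the following holds for large $q$. Suppose $a_{m+1}>Cq\,a_m$, and let $(X_1,\dots,X_{m+1})$ be a uniformly random ordered arc. Then
$$h_k:=\mathsf H(X_{k+1}\mid X_1,\dots,X_k)\le\log N-(1-\varepsilon)u_k+\varepsilon\qquad(0\le k\le m).$$

It suffices to prove this for $\varepsilon<1/20$, with $6\varepsilon$ in place of $\varepsilon$ in the conclusion. Take $K$ from Lemma 4 and put $C=K/\varepsilon$. All error terms in this section are uniform in $m$ and in the indices.

### Setup

Let $\mu_k$ be the conditional law of $X_{k+1}$ given $X_1,\dots,X_k$. The sequence is exchangeable, so $\mu_k$ is also the conditional law of $X_{m+1}$. Hence $(\mu_k)$ is a martingale, $(h_k)$ is nonincreasing, and
$$\mathbb E\,\mathsf D(\mu_k\|\mu_j)=h_j-h_k\qquad(j\le k).\tag{5}$$

For an ordered arc $F$ of size $m$, let $U(F)$ be the set of points that extend it to an arc of size $m+1$. The first $m$ points equal $F$ with probability $|U(F)|/a_{m+1}$, and then $\mu_m$ is uniform on $U(F)$. So $\mathbb E\|\mu_m\|_2^2=\mathbb E|U|^{-1}\le a_m/a_{m+1}$. By Jensen's inequality,
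$$h_m=\mathbb E\log|U|\ge\log(a_{m+1}/a_m).$$
Therefore **Proposition 5 implies Theorem 3(a).**

By convexity, $\mathbb E\|\mu_k\|_2^2\le\mathbb E\|\mu_m\|_2^2<1/(Cq)$. Thus
$$\Pr\big(\|\mu_k\|_2^2>1/(Kq)\big)\le\varepsilon\qquad(k\le m).\tag{6}$$

We also need two elementary bounds. For probability measures $\mu,\nu$ on a finite set and $R\ge2$,
$$\mu\{z:\mu(z)>2\nu(z)\}\le7\,\mathsf D(\mu\|\nu),\qquad \mu\{z:\nu(z)>R\mu(z)\}\le\frac7R\,\mathsf D(\mu\|\nu).\tag{7}$$
To see these, write $\mathsf D(\mu\|\nu)=\sum_z\nu(z)\psi(\mu(z)/\nu(z))$, where $\psi(t)=t\log t-t+1\ge0$. Then use $\psi(t)\ge t/7$ for $t\ge2$, and $\psi(t)\ge1/7$ for $t\le1/2$.

Put $m^*=\lceil(2d\cdot d!\,q\ell)^{1/d}\rceil$, so that $u_{m^*}=(2d+o(1))\ell$.

**Lemma 6.** Let $d-1\le i<\min\{m,m^*\}$, and suppose that $\gamma:=h_{i-d+1}-h_i\le\ell^3q^{-1/d}$. Then, for large $q$,
$$h_i-h_{i+1}\ge\frac{1-6\varepsilon}q\binom i{d-1}.$$

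*Proof.* Write $F=(X_1,\dots,X_i)$ and $\mu=\mu_i$. Given $F$, let $x,y$ be i.i.d. samples from $\mu$.

The difference $h_i-h_{i+1}$ is the conditional mutual information of $X_{i+1}$ and $X_{i+2}$ given $F$. Their conditional joint law has both marginals equal to $\mu$. It is supported on the set $E_F$ of pairs that extend $F$ to an ordered arc. Its relative entropy with respect to $\mu^2$ is therefore at least $-\log\mu^2(E_F)\ge1-\mu^2(E_F)$. Hence
$$h_i-h_{i+1}\ge\Pr(Fxy\text{ is not an ordered arc}).\tag{8}$$
We bound the right side by a truncated second moment argument.

**Step 1: good points.** For $\Lambda\subseteq[i]$, let $\mu^\Lambda$ be the conditional law of $X_{i+1}$ given $X_{[i]\setminus\Lambda}$, and write $\mu^a=\mu^{\{a\}}$. By exchangeability, $\mu^\Lambda$ is also the conditional law of each $X_a$ with $a\in\Lambda$, given $X_{[i]\setminus\Lambda}$.

From now on $|\Lambda|=d-1$, and we abbreviate $[z]_{X_\Lambda}$ to $[z]_\Lambda$. Given $F$, call a point $z$ *$\Lambda$-good* if $\mu(z)>0$ and the following hold:

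- (G1) $\mu(z)\le2\mu^a(z)$ and $\mu^a(X_a)\le2\mu^\Lambda(X_a)$ for all $a\in\Lambda$.
- (G2) $\mu^a([z]_\Lambda)\le2\ell^5\mu^\Lambda([z]_\Lambda)$ for all $a\in[i]\setminus\Lambda$.

By (5), (7) and exchangeability, $x$ violates (G1) with probability at most $14d\gamma$.

For (G2), apply (7) to the measures induced on the partition of $V$ into $\langle X_\Lambda\rangle$ and the $X_\Lambda$-classes. Passing to a partition does not increase relative entropy. So
$$\Pr\big(\mu([x]_\Lambda)>2\mu^\Lambda([x]_\Lambda)\big)\le7\gamma,\qquad \Pr\big(\mu^a([x]_\Lambda)>\ell^5\mu([x]_\Lambda)\big)\le7\gamma/\ell^5 .$$
Since $i\gamma=O(\ell^4)$, a union bound over $a$ shows that
$$\Pr(x\text{ is not $\Lambda$-good})=o(1).\tag{9}$$

Define
$$Y_\Lambda=w_{\mu^\Lambda}(X_\Lambda xy)\cdot\mathbf 1[x\text{ and }y\text{ are $\Lambda$-good}]\in[0,1].$$

**Step 2: the first moment.** Condition on $X_{[i]\setminus\Lambda}$ and put $\nu=\mu^\Lambda$. Let $Q$ and $Q_0$ be the conditional laws of $(X_\Lambda,x)$ and of $X_\Lambda$. By the chain rule and (5), $\mathbb E\,\mathsf D(Q\|\nu^d)\le d\gamma$. Pinsker's inequality gives
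$$\mathbb E\|Q-\nu^d\|_1=o(1).\tag{10}$$
The measure $Q$ is supported on independent tuples. So, by (6) and (10), $\nu$ satisfies the hypotheses of Lemma 4 with probability at least $1-\varepsilon-o(1)$.

Let $\mathcal T$ be the set of $(A,z)$ in the support of $Q$ such that $z$ is $\Lambda$-good when $X_\Lambda=A$, and
$$Q(A,z)\ge(1-\varepsilon)\nu^d(A,z),\qquad Q_0(A)\le(1+\varepsilon)\nu^{d-1}(A).$$
By (9) and (10), $\mathbb E\,\nu^d(\mathcal T^c)=o(1)$.

If $(A,z)$ and $(A,z')$ lie in $\mathcal T$, the conditional probability that $(X_\Lambda,x,y)=(A,z,z')$ is
$$\frac{Q(A,z)Q(A,z')}{Q_0(A)}\ge(1-3\varepsilon)\,\nu^{d+1}(A,z,z').$$
We use (1) to bound the weight of the remaining triples, and obtain
$$\mathbb EY_\Lambda\ge(1-3\varepsilon)\,\mathbb E\Big[\int w_\nu\,d\nu^{d+1}-\frac{2K}q\nu^d(\mathcal T^c)\Big]\ge\frac{1-5\varepsilon-o(1)}q.\tag{11}$$

**Step 3: the second moment.** Let $\Lambda\ne\Lambda'$ and pick $a\in\Lambda'\setminus\Lambda$. Condition on $X_{[i]\setminus\{a\}}$. This fixes $X_\Lambda$, $X_{\Lambda'\setminus\{a\}}$, $\mu^a$ and $\mu^{\Lambda'}$, while $\mu$ and $\mu^\Lambda$ still depend on $X_a$.

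Consider an outcome $(X_a,x,y)=(v,z,z')$ with $Y_\Lambda Y_{\Lambda'}>0$. By (G1) for $\Lambda'$, its conditional probability is
$$\mu^a(v)\mu(z)\mu(z')\le8\,\mu^{\Lambda'}(v)\,\mu^a(z)\,\mu^a(z').$$
Moreover $z'\in[z]_\Lambda$, and (G2) for $\Lambda$ gives
$$Y_\Lambda\le\frac K{q\,\mu^\Lambda([z]_\Lambda)}\le\frac{2K\ell^5}{q\,\mu^a([z]_\Lambda)}.$$
The last bound does not depend on $v$. So the conditional expectation of $Y_\Lambda Y_{\Lambda'}$ is at most
$$8\sum_{z}\mu^a(z)\sum_{z'\in[z]_\Lambda}\frac{2K\ell^5\mu^a(z')}{q\,\mu^a([z]_\Lambda)}\sum_v\mu^{\Lambda'}(v)\,w_{\mu^{\Lambda'}}(X_{\Lambda'\setminus\{a\}}zz'v),$$
where $z$ ranges over the support of $\mu^a$ outside $\langle X_\Lambda\rangle$. By (1), the inner sum is at most $K/q$. Therefore
$$\mathbb E\,Y_\Lambda Y_{\Lambda'}\le16K^2\ell^5/q^2.\tag{12}$$

**Step 4: conclusion.** If some $Y_\Lambda$ is positive, then $Fxy$ is not an ordered arc. The indicator of that event is thus at least
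$$1-\prod_\Lambda(1-Y_\Lambda)\ge\sum_\Lambda Y_\Lambda-\sum_{\Lambda\ne\Lambda'}Y_\Lambda Y_{\Lambda'}.$$
There are $M=\binom i{d-1}$ sets $\Lambda$, and $M/q=O(\ell q^{-1/d})$. So (8), (11) and (12) give $h_i-h_{i+1}\ge(1-5\varepsilon-o(1))M/q$. ∎

*Proof of Proposition 5.* The sequence $h_i$ is nonincreasing and lies in $[0,d\ell]$. Hence $\sum_i(h_{i-d+1}-h_i)\le d^2\ell$, and at most $d^2q^{1/d}/\ell^2$ indices violate the hypothesis on $\gamma$ in Lemma 6. Those below $m^*$ contribute $O(1/\ell)$ in total to $\sum_i\binom i{d-1}/q$.

Since $\sum_{i<k}\binom i{d-1}/q=u_k$, summing Lemma 6 gives
$$h_k\le\log N-(1-6\varepsilon)u_k+O(1/\ell)\qquad\text{for }k\le\min\{m,m^*\}.$$
The right side is negative at $k=m^*$. So $m<m^*$, and the bound holds for all $k\le m$. ∎

## 4. Many arcs: proof of Theorem 3(b)

The upper bound follows from Theorem 3(a), because $\sum_{i<m}u_i=\binom m{d+1}/q=\Omega_\delta(m)$. We prove the lower bound.

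We may assume $\delta\le1$. Note that $m=q^{1/d+o(1)}$. Put $\zeta=\delta/2$ and $\sigma=\zeta/(4d)$. Fix $\varepsilon\in(0,1/4)$ so small that $(1+4\varepsilon)(d-1-\delta)\le d-1-\zeta$. For $d-1\le i\le m$ set
$$\pi_i=\frac{1+3\varepsilon}q\binom i{d-1},\qquad\rho_i=\prod_{j=d-1}^{i-1}(1-\pi_j),\qquad
\kappa=\begin{cases}q^{-1/2-\sigma}&d=2,\\ q^{-2/d+\sigma/2}&d\ge3.\end{cases}$$
Then $\pi_i\le q^{-1/d+o(1)}$, $\pi_i^2=o(\kappa)$ and $m\kappa\le q^{-\sigma+o(1)}$. Also
$$\rho_iN\ge Ne^{-(1+4\varepsilon)u_i}\ge q^{1+\zeta}.\tag{13}$$

### The process

The state at time $i$ is an ordered arc $F_i$ of size $i$, together with a set $W_i$ of points, each of which extends $F_i$ to an arc of size $i+1$. Start with any independent $(d-1)$-tuple $F_{d-1}$ and with $W_{d-1}=V\setminus\langle F_{d-1}\rangle$.

For $y\in W_i$, let $\Gamma_i(y)$ be the union of the hyperplanes $\langle Ay\rangle$ over all $(d-1)$-subsets $A$ of $F_i$. For $x,y\in W_i$, the tuple $F_ixy$ is an ordered arc exactly when $x\notin\Gamma_i(y)$. Call the state *regular* if:

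- (R1) $|W_i|\ge(1-\varepsilon)\rho_iN$.
- (R2) $|W_i\cap\Pi|\le(1+\varepsilon)\rho_iN/q$ for every hyperplane $\Pi$.
- (R3) $|W_i\cap\Gamma_i(y)\cap\Gamma_i(y')|\le\kappa|W_i|$ for all distinct $y,y'\in W_i$.

Stop at the first time $\tau$ at which the state is not regular, or at $\tau=m$ if that comes first.

At a time $i<\tau$, choose $x\in W_i$ uniformly and set $F_{i+1}=F_ix$. Delete from $W_i$ every $y$ with $x\in\Gamma_i(y)$, which includes $x$ itself. By (R1) and (R2), this deletes a given $y$ with probability at most $\pi_i$. In addition, delete each $y$ according to its own fresh coin, whose bias is chosen before $x$ so that the total deletion probability is exactly $\pi_i$. The remaining points form $W_{i+1}$.

Two given points are both deleted with probability at most $\kappa+2\pi_i^2\le2\kappa$. By the Bonferroni inequality, a given $k$-subset of $W_i$ survives the step with probability at most
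$$1-k\pi_i+k^2\kappa\le(1-\pi_i)^ke^{2k^2\kappa}.\tag{14}$$

Suppose $km\kappa=o(1)$. Then (14) gives $\Pr(\tau\ge i,\ T\subseteq W_i)\le((1+o(1))\rho_i)^k$ for every $k$-set $T$. Markov's inequality for the $k$th factorial moment shows that, for every fixed $S\subseteq V$,
$$\Pr\big(\tau\ge i,\ |W_i\cap S|>k+(1+\varepsilon/2)\rho_i|S|\big)\le(1+\varepsilon/3)^{-k}.\tag{15}$$

We now show that a.a.s. the state at time $\tau$ is regular, so that $\tau=m$.

**Condition (R1).** The sequence $Z_i=|W_{i\wedge\tau}|/(\rho_{i\wedge\tau}N)$ is a martingale starting at $1-q^{-2}$. For $i<\tau$, (R2) gives $|W_i|\le2\rho_iN$. The conditional variance of $|W_{i+1}|$ is at most $\pi_i|W_i|+2\kappa|W_i|^2$. By (13), $\operatorname{Var}Z_m=O(m/q+m\kappa)=o(1)$. So (R1) holds at time $\tau$ a.a.s.

**Condition (R2).** Apply (15) with $k=\lceil\ell^2\rceil$, which is $o(\rho_iN/q)$ by (13). Then take a union bound over all times and all hyperplanes.

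**Condition (R3) for $d\ge3$.** Put $b=\lceil q^{1/d-\sigma}\rceil$ and $k=\lceil b\ell^2\rceil$, so that $km\kappa=q^{-\sigma/2+o(1)}$.

Take points $y,y'$ and a set $B$ of at most $2db$ points. Let $S(B,y,y')$ be the union of the sets $\langle Ay\rangle\cap\langle A'y'\rangle$, over all $(d-1)$-subsets $A,A'$ of $B$ for which these two flats are distinct hyperplanes. It has $O(b^{2d-2}q^{d-2})$ points. There are only $q^{O(b)}$ choices of $(B,y,y')$. So by (15), a.a.s. all of them satisfy
$$|W_i\cap S(B,y,y')|\le k+O(\rho_ib^{2d-2}q^{d-2})\qquad\text{for all }i\le\tau .$$

Now take $i=\tau$ and distinct $y,y'\in W_i$. Split $F_i$ into $O(m/b)$ blocks of size at most $b$. Any two $(d-1)$-subsets $A,A'$ of $F_i$ lie in a union $B$ of at most $2d-2$ blocks. This covers all intersections with $\langle Ay\rangle\ne\langle A'y'\rangle$.

If instead $\langle Ay\rangle=\langle A'y'\rangle$, this hyperplane is spanned by $y$, $y'$ and $d-2$ points of $F_i$. There are at most $m^{d-2}$ such hyperplanes, and (R2) applies to each. Altogether,
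$$|W_i\cap\Gamma_i(y)\cap\Gamma_i(y')|=O\big((m/b)^{2d-2}k+\rho_im^{2d-2}q^{d-2}+\rho_im^{d-2}q^{d-1}\big).$$
The last two terms are $q^{-2/d+o(1)}\rho_iN$. The first is at most $q^{1/d+\zeta}\le q^{-2/d}\rho_iN$, by (13) and $d\ge3$. With (R1), this gives (R3).

**Condition (R3) for $d=2$.** Put $k=\lceil\ell^2\rceil$. Fix a time $i$, a point $y$ and a line $\Pi\not\ni y$. Let $G$ count the points $z\in W_i\cap\Pi$ for which $\langle yz\rangle\setminus\{y\}$ contains a point of $F_i$ other than the initial one. Put $G=0$ if $\tau<i$.

These punctured lines are disjoint. So if all points of a given $k$-set $T\subseteq\Pi$ are counted, their lines were hit at $k$ distinct steps. There are at most $m^k$ ways to assign the steps. At each assigned step, the required line is hit with conditional probability at most $2/q$, by (R1) and (R2). At every other step $T$ must survive, and we use (14).

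Since $k^2\pi_m=o(1)$, all of $T$ is counted with probability at most $(3m\rho_i/q)^k$. So the $k$th factorial moment of $G$ is at most $(3m\rho_i)^k$, and $G\le k+6m\rho_i$ except with probability $2^{-k}$. A.a.s. this holds for all $i$, $y$ and $\Pi$.

Now take $i=\tau$ and distinct $y,y'\in W_i$. The set $\Gamma_i(y')$ is a union of at most $m$ lines through $y'$, and at most one of them contains $y$. Hence, by (R2) and (13),
$$|W_i\cap\Gamma_i(y)\cap\Gamma_i(y')|\le m(k+1+6m\rho_i)+2\rho_iq\le q^{-1/2-\zeta+o(1)}\rho_iN .$$
With (R1), this gives (R3).

### Counting

The process thus reaches time $m$ with probability $1-o(1)$. By (R1), it outputs any given ordered arc with probability at most $\prod_{i=d-1}^{m-1}((1-\varepsilon)\rho_iN)^{-1}$. This bounds from below the number of ordered arcs that begin with $F_{d-1}$. Summing over the $(1-o(1))N^{d-1}$ choices of $F_{d-1}$ and using (13), we obtain
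$$\log a_m\ge m\log N-\frac{1+4\varepsilon}q\binom m{d+1}-2\varepsilon m-o(1).$$
Since $\varepsilon$ can be arbitrarily small, Theorem 3(b) follows. ∎

## 5. Proof of Theorem 1

Put $L=\log\lambda$ and $m_0=((d+1)!\,qL)^{1/d}$. By hypothesis, $L\to\infty$ and $(d+1)L\le(d-1)\ell$. Fix $\eta\in(0,1/4)$.

### The upper bound

For $m>d$ we have
$$\Pr(\alpha\ge m)\le a_mp^m/m!\le a_m(ep/m)^m.\tag{16}$$
Take $m=\lceil(1+\eta)m_0\rceil$, so that $pN/m\le\lambda$. By Theorem 3(a) and $(d+1)L\le(d-1)\ell$,
$$\frac1m\log\Pr(\alpha\ge m)\le L+O_\varepsilon(1)-\frac{1-\varepsilon}m\sum_{i<m}\min\{u_i,(d+1)L\}.$$
The terms with $i\le m_0$ sum to $(1+o(1))m_0L$. The others sum to $(1+o(1))\eta(d+1)m_0L$. So the right side equals
$$L\Big(1-(1-\varepsilon)\frac{1+(d+1)\eta}{1+\eta}+o(1)\Big).$$
This tends to $-\infty$ if $\varepsilon$ is small in terms of $\eta$. Hence a.a.s. $\alpha\le(1+\eta)m_0$.

### The lower bound

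**Step 1: choosing the size.** Put $\phi_i=\log N-u_i$ and
$$\Phi(k)=\sum_{i<k}\phi_i=k\log N-\frac1q\binom k{d+1}.$$
For $i\le(1-\eta)m_0$ we have $u_i\le(1-\eta)(d+1)L$, and so $\phi_i\ge(1+\eta)\ell$. By Theorem 3(a), uniformly for $k\le(1-\eta)m_0$,
$$\log a_k\le\Phi(k)+o(m_0L).\tag{17}$$
By Theorem 3(b), equality holds in (17) when also $k\ge m_0/2$.

Averaging the increments of $\log a_k$, we find an integer $m\in[(1-2\eta)m_0,(1-\eta)m_0]$ with $a_m/a_{m-1}\ge q^{1+\eta/2}$.

Let $X=(X_1,\dots,X_m)$ be a uniformly random ordered arc, and let $\mathbf A$ be its underlying set. Proposition 5 applies for every fixed $\varepsilon$, with $m-1$ in place of $m$. It gives $h_i\le\phi_i+o(L)$ uniformly for $i<m$. Consequently, for all $k\le m$,
$$\mathsf H(X_{[k]})=\log a_m-\sum_{i=k}^{m-1}h_i\ge\Phi(k)-o(mL).\tag{18}$$

**Step 2: heavy subsets are small.** Call $T\subseteq V$ *heavy* if $\Pr(T\subseteq\mathbf A)\ge4^{-m}p^{|T|}$. The empty set is heavy. Since $\sum_{|T|=t}\Pr(T\subseteq\mathbf A)=\binom mt$, there are at most $8^mp^{-t}$ heavy sets of size $t$.

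For each unordered arc $A$ of size $m$, fix a largest heavy subset $T(A)$. We claim that
$$\theta:=\mathbb E|T(\mathbf A)|/m\to0.\tag{19}$$

Let $I=\{j:X_j\in T(\mathbf A)\}$. By symmetry, $\Pr(j\in I)=\theta$ for every $j$. Also $\mathsf H(I)\le m=o(mL)$.

Fix an integer $R$. Split $[m]$ into consecutive blocks $B_r=\{k_{r-1}+1,\dots,k_r\}$, for $1\le r\le R$, each of size at most $\lceil m/R\rceil$. Reveal $I$, then $X_I$, and then the other entries block by block. Dropping some of the conditioning, we get
$$\mathsf H(X)\le\mathsf H(I)+\mathsf H(X_I\mid I)+\sum_{r=1}^R\mathsf H\big(X_{B_r\setminus I}\mid X_{[k_{r-1}]},I\big).\tag{20}$$

Given $I$, the tuple $X_I$ takes at most $8^m(m/p)^{|I|}$ values. Since $\log(m/p)=\log N-L+O(\log L)$,
$$\mathsf H(X_I\mid I)\le\theta m(\log N-L)+o(mL).$$

The entries indexed by $[k_{r-1}]\cup(B_r\setminus I)$ form an ordered arc. Using (17), (18) and the fact that $\phi_i$ is nonincreasing, we get
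$$
\begin{aligned}
\mathsf H\big(X_{B_r\setminus I}\mid X_{[k_{r-1}]},I\big)
&\le\mathbb E\log a_{k_{r-1}+|B_r\setminus I|}-\mathsf H(X_{[k_{r-1}]})+\mathsf H(I)\\
&\le(1-\theta)|B_r|\,\phi_{k_{r-1}}+o(mL).
\end{aligned}
$$
Moreover,
$$\sum_r|B_r|\phi_{k_{r-1}}\le\Phi(m)+\lceil m/R\rceil u_m=\Phi(m)+O(mL/R).$$

Substitute these bounds and $\mathsf H(X)\ge\Phi(m)-o(mL)$ into (20). This gives
$$\theta\Big(mL-\frac1q\binom m{d+1}\Big)\le O(mL/R)+o(mL).$$
The bracket is at least $\eta mL$, because $m\le(1-\eta)m_0$. Since $R$ is arbitrary, (19) follows.

**Step 3: planting.** Sample $S_p$ independently of $\mathbf A$. Let $Z(Y)$ be the number of unordered arcs of size $m$ in a set $Y$, and put $\bar Z=\mathbb EZ(S_p)=p^ma_m/m!$. For every $Y\subseteq V$,
$$\Pr(S_p\cup\mathbf A=Y)=\Pr(S_p=Y)\,Z(Y)/\bar Z .$$
Hence $Z(S_p\cup\mathbf A)>2^{-m/2}\bar Z$ with probability at least $1-2^{-m/2}$.

Now condition on $\mathbf A$, and let $T\subseteq\mathbf A$ be a set that is not heavy. At most $4^{-m}p^{|T|}a_m/m!$ arcs $A'$ of size $m$ satisfy $A'\cap\mathbf A=T$. Each of them lies in $S_p\cup\mathbf A$ with probability $p^{m-|T|}$.

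Summing over $T$, the expected number of arcs $A'\subseteq S_p\cup\mathbf A$ of size $m$ with $A'\cap\mathbf A$ not heavy is at most $2^{-m}\bar Z$. By Markov's inequality, their number is a.a.s. at most $2^{-m/2}\bar Z$.

So a.a.s. some arc $A'\subseteq S_p\cup\mathbf A$ of size $m$ meets $\mathbf A$ in a heavy set. Then $A'\setminus\mathbf A$ is an arc inside $S_p$ of size at least $m-|T(\mathbf A)|$. By (19), a.a.s.
$$\alpha\ge(1-o(1))m\ge(1-3\eta)m_0 .$$
Since $\eta$ is arbitrary, Theorem 1 follows. ∎

## 6. Proofs of Theorems 3(c) and 2

Put $s=(q\ell)^{1/d}$. Theorem 3(a) with $\varepsilon=1/2$ gives $a_{i+1}\le Cq\,a_i$ for all but the first $O(s)$ indices $i$. For those we use $a_{i+1}\le Na_i$. After enlarging $C$, we get
$$a_m\le e^{Cs\ell}(Cq)^m\qquad\text{for all }m.\tag{21}$$

*Proof of Theorem 3(c).* For $m\ge s\ell$, (21) gives $a_m\le(Ce^Cq)^m$. The space is a union of $q$ hyperplanes, so $a_m=0$ for $m>dq$. Hence $a_m/m!\le\binom{C'q}m$ with $C'=\lceil Ce^C\rceil+d$. ∎

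*Proof of Theorem 2.* By passing to subsequences, we may assume that one of the following three cases holds for all $q$. The constants obtained do not depend on the subsequence. In the first two cases, the term $pq$ in $g$ is negligible.

**Case A: $\lambda\to\infty$ and $\lambda\le q^{(d-1)/(d+1)}$.** Theorem 1 gives $\alpha=\Theta(g)$ a.a.s.

**Case B: $\lambda$ is bounded.** Adding or removing a point changes $\alpha$ by at most $1$. The Efron–Stein inequality therefore gives $\operatorname{Var}\alpha\le pN$, and so a.a.s. $\alpha=\mathbb E\alpha+o(g)$. It remains to show that $\mathbb E\alpha=\Theta(g)$, with constants depending only on $d$.

There is $\lambda_0=\lambda_0(d)\ge2$ such that $\Pr(m_0/2\le\alpha\le2m_0)\ge1/2$ whenever $\lambda_0\le\lambda\le q^{(d-1)/(d+1)}$, with $m_0$ as in Section 5. Otherwise a sequence of counterexamples with $\lambda\to\infty$ would contradict Theorem 1. Together with the concentration above, this settles $\lambda\ge\lambda_0$.

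For $\lambda\le\lambda_0$ we have $g=\Theta(\lambda q^{1/d})$ and $\mathbb E\alpha\le pN=\lambda q^{1/d}$. At most $N^{d+1}/q$ sets of $d+1$ points are dependent. Deleting a point from each one that lies in $S_p$ gives $\mathbb E\alpha\ge\lambda q^{1/d}(1-\lambda^d)$. By monotonicity in $p$,
$$\mathbb E\alpha\ge\tfrac12\min\{\lambda,\tfrac12\}\,q^{1/d}=\Omega(g).$$

**Case C: $\lambda\ge q^{(d-1)/(d+1)}$.** Here $g=\Theta(s+pq)$. Theorem 1 and monotonicity give $\alpha=\Omega(s)$ a.a.s. The moment curve $\{(t,t^2,\dots,t^d):t\in\mathbb F_q\}$ is in general position, so a.a.s. $\alpha\ge pq/2$ when $pq\ge s$. Thus $\alpha=\Omega(g)$.

For the upper bounds, (16) and (21) give
$$\Pr(\alpha\ge m)\le e^{Cs\ell}(eCpq/m)^m .$$
The right side is at most $e^{-Cs\ell}=o(1)$ for each of the following choices of $m$.

- (a) If $pq\le q^{1/d-\delta}$, take $m=\lceil2Cs/\delta\rceil$. Then $eCpq/m\le q^{-\delta}$.
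- (b) If $pq\ge s\ell$, take $m=\lceil e^2Cpq\rceil$. Then $eCpq/m\le1/e$.
- (c) For any $p$, take $m=\lceil4C(s+pq)\ell/\log\ell\rceil$. Then $eCpq/m\le\ell^{-1/2}$.

These are the three claimed upper bounds. ∎
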